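\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CXY}{\C[X_n,Y_n]}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\bS}{\overline{\mathcal{S}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Remark}

\begin{document}
\title{Garsia-Haiman modules of diagrams with gaps}
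\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen, Cox and Warrington showed that the Frobenius series of a hollow
Garsia-Haiman module is a scalar multiple of a Macdonald polynomial of hook
shape. We determine all lattice diagrams whose Frobenius series is a scalar
multiple of a Macdonald polynomial, of any shape, and we find the scalar. We
also compute the Frobenius series of every subset of a hook. Finally, we show
that all subsets of a Ferrers diagram give multiples of the regular
representation exactly when the diagram is a hook or has at most five cells.
\end{abstract}

\maketitle

\section{Introduction}

Write $\CXY$ for the ring of polynomials in $X_n=\{x_1,\dots,x_n\}$ and
$Y_n=\{y_1,\dots,y_n\}$, with $S_n$ permuting both sets at once. This paper
studies the quotients of $\CXY$ attached to lattice diagrams. Its chief aim is
to decide which of them have a Frobenius series proportional to a Macdonald
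polynomial.

A \emph{lattice diagram} is a set $L\subset\N^2$ of $n\ge1$ cells. With
$x^{(i)}=x^i/i!$, put
\[
\Delta_L=\det\bigl(x_k^{(i)}y_k^{(j)}\bigr)_{(i,j)\in L,\ 1\le k\le n},\qquad
\I_L=\{p\in\CXY: p(\partial)\Delta_L=0\}.
\]
Here $p(\partial)$ is obtained by replacing each variable with the
corresponding partial derivative. The \emph{Garsia-Haiman module} of $L$ is
$R_L=\CXY/\I_L$. In its Frobenius series $\F(R_L)$, the variable $t$ records
$X$-degree and $q$ records $Y$-degree. We call $L$ \emph{regular} if $R_L$ is a
direct sum of regular representations of $S_n$.

A partition $\mu$, with conjugate $\mu'$, is identified with the diagram
$\{(i,j):i<\mu_{j+1}\}$. Haiman's theorem \cite{Haiman} states that $R_\mu$ is
the regular representation and that
\[
H_\mu:=\F(R_\mu)=\tilde H_{\mu'}(z;q,t),
\]
a modified Macdonald polynomial. A \emph{hollow} diagram arises from a hook
$\mu$ by sliding the last $p_1+1$ cells of the arm outward by $k_1-1$ steps, and
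the last $p_2+1$ cells of the leg by $k_2-1$ steps. The main theorem of Allen,
Cox and Warrington \cite{ACW} says that in this case
\begin{equation}\label{eq:ACW}
\F(R_L)=\begin{bmatrix}p_1+k_1\\p_1+1\end{bmatrix}_t
\begin{bmatrix}p_2+k_2\\p_2+1\end{bmatrix}_q H_\mu .
\end{equation}

To describe all diagrams with such a factorization, regard row $j$ of $L$ as the
set $\{i:(i,j)\in L\}$ and column $i$ as the set $\{j:(i,j)\in L\}$. We say that
$L$ is \emph{nested} if its rows are totally ordered by inclusion. The
\emph{gap partition} of a set $A=\{a_1<\dots<a_m\}\subset\N$ is
\[
\la(A)=(a_m-m+1,\dots,a_2-1,a_1).
\]
The set is \emph{gapped} if $\la(A)\ne\emptyset$, that is, if it is not an
initial segment of $\N$. Let $\Xi_\la$ be the Hilbert series of the linear span
of the skew Schur functions $s_{\la/\rho}$, $\rho\subseteq\la$.

\begin{theorem}\label{T:main}
For a lattice diagram $L$, the following are equivalent.
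\begin{enumerate}
\item $\F(R_L)=\Xi\,H_\mu$ for some $\Xi\in\C(q,t)$ and some partition $\mu$.
\item $L$ is nested, with at most one gapped row and at most one gapped column.
\end{enumerate}
When they hold, $\mu$ is the partition formed by the row sizes of $L$, and
\[
\F(R_L)=\Xi_\la(t)\,\Xi_\theta(q)\,H_\mu .
\]
Here $\la$ is the gap partition of the gapped row and $\theta$ that of the
gapped column, each taken to be empty if there is none.
\end{theorem}

For a hollow diagram, $\mu$ is a hook, $\la=((k_1-1)^{p_1+1})$ and
$\theta=((k_2-1)^{p_2+1})$. The skew Schur functions of a rectangle are the
Schur functions of the partitions inside it, so we recover \eqref{eq:ACW}.

\begin{example}
Let rows $0$, $1$ and $3$ of $L$ be $\{0,1,2,3,4\}$, $\{0,2,4\}$ and $\{0\}$,
with all other rows empty. Only row $1$ and column $0$ are gapped, with
$\la=(2,1)$ and $\theta=(1)$. Hence
$\F(R_L)=(1+t+t^2+t^3)(1+q)H_{(5,3,1)}$.
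\end{example}

Theorem~\ref{T:main} covers every subset of a hook that contains the origin or
lies on one axis. The remaining subsets have the form
\begin{equation}\label{eq:cross}
L=(A\times\{0\})\cup(\{0\}\times B),\qquad 0\notin A\cup B,\quad
r=|A|\ge1,\quad s=|B|\ge1 .
\end{equation}
For a standard tableau $T$ with $n=r+s$ cells and descent set $\Des(T)$, let
\[
\wt(T)=\prod_{i\in\Des(T),\,i<s}q^i\prod_{i\in\Des(T),\,i>s}t^{n-i}.
\]
Let $\Psi_0$ be the sum of $\wt(T)s_{\sh(T)}$ over the tableaux with
$s\notin\Des(T)$, and $\Psi_1$ the sum over those with $s\in\Des(T)$.

\begin{theorem}\label{T:hook}
Let $L$ be as in \eqref{eq:cross}. Put $\la=\la(A)$ and $\theta=\la(B)$, and
delete their first columns to get $\bar\la$ and $\bar\theta$. Then
\begin{align*}
\F(R_L)={}&\bigl(\Xi_\la(t)\Xi_{\bar\theta}(q)+\Xi_{\bar\la}(t)\Xi_\theta(q)
-\Xi_{\bar\la}(t)\Xi_{\bar\theta}(q)\bigr)\Psi_0\\
&+\bigl(q^s\Xi_\la(t)\Xi_{\bar\theta}(q)+t^r\Xi_{\bar\la}(t)\Xi_\theta(q)
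-t^rq^s\Xi_{\bar\la}(t)\Xi_{\bar\theta}(q)\bigr)\Psi_1 .
\end{align*}
\end{theorem}

At $q=t=1$ the two coefficients agree, and $\Psi_0+\Psi_1$ becomes the
characteristic of the regular representation. The two theorems therefore give
the following.

\begin{corollary}\label{C:hook}
Every subset of a hook is regular.
\end{corollary}

The corollary fails as soon as any one cell off the axes is allowed.

\begin{theorem}\label{T:sharp}
\begin{enumerate}
\item For $a,b\ge1$ and $n\ge a+3$, the diagram
\[
\{(0,0),(1,0),\dots,(n-3,0),(n-1,0)\}\cup\{(a,b)\}
\]
is not regular.
\item All subsets of a Ferrers diagram $\mu$ are regular if and only if $\mu$ is
a hook or $|\mu|\le5$.
\end{enumerate}
\end{theorem}

Sections 2 and 3 contain background on diagrams and symmetric operators. The two
implications of Theorem~\ref{T:main} are proved in Sections 4 and 5.
Sections 6 and 7 prove Theorems~\ref{T:hook} and~\ref{T:sharp}. Haiman's theorem
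is the only deep result used.

Several classes of diagrams have been treated before. F.~Bergeron, Garsia and
Tesler \cite{BGT} proved the formula of Theorem~\ref{T:main} for diagrams on one
axis, and the factor $\Xi_\la$ comes from their work. They also give a family of
two-dimensional examples, which we have not been able to compare with ours.
Partitions with one cell removed, and punctured hooks in particular, are studied
in \cite{BBGHT}. These include the diagrams with $\bar\la=\bar\theta=\emptyset$
in Theorem~\ref{T:hook}. Aval \cite{Aval} considers sums of modules with several
holes. The division of the standard tableaux into two classes reflects the
$n!/2$ theorem for hooks \cite{Armon}, now known for all shapes (see
\cite{GKSX}).

Conjecture I.1 of \cite{BBGHT} asserts that every lattice diagram is regular. We
recall a counterexample of dimension $46$ from \cite{Bergeron}, though we have
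not been able to confirm this reference. We claim no novelty for the example of
that dimension in Section 7, or for the bare failure of the conjecture.
Theorem~\ref{T:sharp} determines the shapes inside which it holds.

\begin{note}
Our first coordinate is horizontal and gives the exponent of $x$, as in
\cite{ACW}. This accounts for the conjugate in $\tilde H_{\mu'}$. Interchanging
$X_n$ and $Y_n$ transposes diagrams and interchanges $q$ and $t$, so each
statement about rows has a counterpart for columns.
\end{note}

\section{Rows and columns}

Let $\D[P]$ be the span of all derivatives of a polynomial $P$, including $P$
itself, and put $M_L=\D[\Delta_L]$. The pairing
$(p,P)\mapsto(p(\partial)P)(0)$ identifies $M_L$ with the graded dual of $R_L$.
Hence $M_L\cong R_L$ as bigraded $S_n$-modules. If $\Delta_L$ has bidegree
$(d,e)$, the map $p\mapsto p(\partial)\Delta_L$ then gives
\begin{equation}\label{eq:flip}
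(M_L)_{a,b}\otimes\sgn\cong(M_L)_{d-a,e-b}.
\end{equation}
Setting $\varphi_L(p)=(p(\partial)\Delta_L)(0)$, we also have
\begin{equation}\label{eq:radical}
\I_L=\{p:\varphi_L(pp')=0\text{ for all }p'\in\CXY\}.
\end{equation}

For $J\subseteq\{1,\dots,n\}$ write $X_J=\{x_k:k\in J\}$, and let $V(X_J)$ be the
Vandermonde determinant. For $A\subset\N$ with $|A|=|J|$, put
$\Delta_A(X_J)=\det(x_k^{(a)})_{a\in A,\,k\in J}$, both index sets being in
increasing order. If $A_j$ denotes row $j$ of $L$, Laplace expansion gives
\begin{equation}\label{eq:laplace}
\Delta_L=\sum\pm\prod_j\Bigl(\Delta_{A_j}(X_{J_j})\prod_{k\in J_j}y_k^{(j)}\Bigr).
\end{equation}
The sum runs over the decompositions of $\{1,\dots,n\}$ into blocks $J_j$ of
sizes $|A_j|$.

\begin{lemma}\label{L:nested}
Let $\rho$ and $\kappa$ be the partitions formed by the row sizes and the column
sizes of $L$. If $\kappa=\rho'$, then $L$ is nested. If $L$ is nested, there are
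injections $\alpha,\beta$ with $L=\{(\alpha(i),\beta(j)):(i,j)\in\rho\}$.
\end{lemma}

\begin{proof}
Suppose $\kappa=\rho'$. Counting pairs of cells in a common column gives
\[
\sum_{j<j'}|A_j\cap A_{j'}|=\sum_i\binom{\kappa_i}2=\sum_i\binom{\rho'_i}2
=\sum_{j<j'}\min(|A_j|,|A_{j'}|),
\]
so any two rows are comparable. If $L$ is nested, let $\beta$ list the nonempty
rows by decreasing size. Let $\alpha$ list the elements of the largest row so
that every row is an initial segment of the list.
\end{proof}

\section{Symmetric operators and the ring $C_\la$}

Let $\Lambda$ be the ring of symmetric functions over $\C$, with its usual
scalar product \cite{Macdonald}. Write $f^\perp$ for the adjoint of
multiplication by $f$, and define
\[
C_\la=\Lambda/\{f:f^\perp s_\la=0\},\qquad \psi_\la(f)=\langle f,s_\la\rangle .
\]
The form $\psi_\la(fg)=\langle g,f^\perp s_\la\rangle$ is nondegenerate on
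$C_\la$ and pairs degrees adding to $|\la|$. Since
$s_\rho^\perp s_\la=s_{\la/\rho}$, the Hilbert series of $C_\la$ is $\Xi_\la$.
Its socle, the annihilator of all elements of positive degree, is its
one-dimensional top component. This is spanned by $e_1^{|\la|}$, because
$\psi_\la(e_1^{|\la|})$ counts the standard tableaux of shape $\la$. By the Pieri
rules,
\begin{equation}\label{eq:vanish}
e_k=0\ \text{ for }k>\ell(\la),\qquad h_k=0\ \text{ for }k>\la_1
\qquad\text{in }C_\la .
\end{equation}

\begin{lemma}[cf.\ \cite{BGT}]\label{L:onerow}
For $f\in\Lambda$ and $|A|=m$, we have in $m$ variables
\[
f(\partial)\Delta_A=\sum_{|B|=m}\langle f^\perp s_{\la(A)},s_{\la(B)}\rangle\,\Delta_B .
\]
\end{lemma}

\begin{proof}
The left side alternates, so it is a combination of the $\Delta_B$. Put
$a_B=\det(x_k^b)_{b\in B,\,k\le m}$. Since
$(a_B(\partial)\Delta_{B'})(0)=m!\,\delta_{BB'}$, the coefficient of $\Delta_B$ in
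$f(\partial)\Delta_A$ equals that of $a_A$ in $fa_B$. By the bialternant formula
this is $\langle fs_{\la(B)},s_{\la(A)}\rangle$.
\end{proof}

\begin{lemma}\label{L:slide}
Let $L$ be a lattice diagram with rows $A_j$.
\begin{enumerate}
\item Let $L'$ be obtained by left-justifying every row, and let
$N=\sum_j|\la(A_j)|$. Then $e_1(\partial_X)^N\Delta_L$ is a nonzero multiple of
$\Delta_{L'}$.
\item Suppose no row other than $A_{j_0}$ is gapped. If $f\in\Lambda$ vanishes in
$C_{\la(A_{j_0})}$, then $f(X_n)\in\I_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:onerow} to each term of \eqref{eq:laplace}. For (1), expand
$(\sum_je_1(X_{J_j}))^N$. Only the term with exponents $|\la(A_j)|$ acts
nontrivially, and it left-justifies each row with a positive coefficient. For
(2), the difference $f(X_n)-f(X_{J_{j_0}})$ lies in the ideal generated by the
$e_k(X_{J_j})$ with $k\ge1$ and $j\ne j_0$. These annihilate the factors of the
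ungapped rows, and $f(X_{J_{j_0}})$ annihilates the remaining one.
\end{proof}

\section{The functional $\Phi$ and the ring $R_L$}

We prove that (2) implies (1) in Theorem~\ref{T:main}. The main step is an upper
bound for $\dim R_L$. It adapts the orbit method of Garsia and Haiman \cite{GH},
and the pairing in families used in \cite{Haiman}, to the nonreduced parameter
ring $C_\la\otimes C_\theta$.

Fix $\mu\vdash n$ and a commutative $\C$-algebra $K$. Given linear maps
$F_i:\C[x]\to K$, let $F_0\wedge\dots\wedge F_{d-1}$ be the linear map that sends
$p_1(x_1)\cdots p_d(x_d)$ to $\det(F_i(p_k))$. Given also linear maps
$G_j:\C[y]\to K$, define the linear map $\Phi_{F,G}:\CXY\to K$ by
\[
\Phi_{F,G}\Bigl(\prod_kx_k^{a_k}y_k^{b_k}\Bigr)
=\det\bigl(F_i(x^{a_k})G_j(y^{b_k})\bigr)_{(i,j)\in\mu,\ 1\le k\le n}.
\]
Expanding as in \eqref{eq:laplace} shows the following.
\begin{itemize}
\item[$(*)$] $\Phi_{F,G}$ depends on $F$ only through the wedges
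$F_0\wedge\dots\wedge F_{d-1}$, one for each row of $\mu$, where $d$ is the
length of the row. It is $K$-linear in each of them. The same holds for $G$ and
the columns.
\end{itemize}
Let $\ep_a$ extract the coefficient of the $a$th power of the variable. If
$F_i=\ep_{\alpha(i)}$ and $G_j=\ep_{\beta(j)}$ for injections $\alpha,\beta$,
then $\Phi_{F,G}=\pm\varphi_L$ with $L=\{(\alpha(i),\beta(j)):(i,j)\in\mu\}$.

For a monic $f\in K[x]$ of degree $d$, put
$\omega_f=r_0\wedge\dots\wedge r_{d-1}$, where $r_i(p)$ is the coefficient of
$x^i$ in the remainder of $p$ modulo $f$. If $f=\prod_{i=0}^{d-1}(x-\xi_i)$, then
evaluation at $\xi_i$ is $\ev_{\xi_i}=\sum_k\xi_i^kr_k$, and so
\begin{equation}\label{eq:ev}
\ev_{\xi_0}\wedge\dots\wedge\ev_{\xi_{d-1}}=\prod_{i<j}(\xi_j-\xi_i)\ \omega_f .
\end{equation}
Taking the $\xi_i$ to be indeterminates, we find for $B=\{b_1<\dots<b_d\}$ that
\begin{equation}\label{eq:schur}
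\omega_f(x_1^{b_1}\cdots x_d^{b_d})=s_{\la(B)}\qquad\text{when }
f=\sum_{k=0}^d(-1)^ke_kx^{d-k}.
\end{equation}
This identity holds in $\Lambda/(e_{d+1},e_{d+2},\dots)$, hence in its quotients.

A \emph{chain} for $\mu$ is a family of monic polynomials $f_d$ over $K$, one for
each distinct part $d$ of $\mu$, such that $\deg f_d=d$ and $f_{d'}$ divides
$f_d$ whenever $d'<d$. Given a chain, put $P_i=x^{i-d}f_d$, where $d$ is the
largest part with $d\le i$. Put $P_i=x^i$ if there is no such part. The $P_i$
form a basis of $K[x]$, and we let $F_i(p)$ be the coefficient of $P_i$ in $p$.
The remainder of $p$ modulo $f_d$ is $\sum_{i<d}F_i(p)P_i$, and $P_i$ is monic of
degree $i$. Therefore
\begin{equation}\label{eq:wedge}
F_0\wedge\dots\wedge F_{d-1}=\omega_{f_d}\qquad\text{for every part $d$ of }\mu .
\end{equation}
A chain $(g_d)$ in $K[y]$ for $\mu'$ gives maps $G_j$ in the same way. We write
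$\Phi$ for the resulting $\Phi_{F,G}$.

\begin{lemma}\label{L:rank}
For any two such chains, all minors of order $n!+1$ of the matrix
$(\Phi(pp'))_{p,p'\in\CXY}$ vanish.
\end{lemma}

\begin{proof}
A chain is specified freely by its first member and the monic quotients of
consecutive members. Each minor is a universal polynomial in the coefficients of
these. We may therefore assume that $K=\C$ and that each member of each chain
has distinct roots. Number the roots so that those of $f_d$ are
$\xi_0,\dots,\xi_{d-1}$ and those of $g_d$ are $\eta_0,\dots,\eta_{d-1}$.

By $(*)$, \eqref{eq:ev} and \eqref{eq:wedge}, replacing every $F_i$ by
$\ev_{\xi_i}$ multiplies $\Phi$ by a nonzero scalar. So does replacing, next,
every $G_j$ by $\ev_{\eta_j}$. The result is a signed sum of evaluations at $n!$
points of $\C^{2n}$. Each evaluation contributes a matrix of rank one.
\end{proof}

\begin{theorem}\label{T:free}
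Let $L$ satisfy condition (2) of Theorem~\ref{T:main}, with $\mu,\la,\theta$ as
described there. Let $W$ be a bigraded $S_n$-stable complement to $\I_\mu$ in
$\CXY$. Then
\[
C_\la\otimes C_\theta\otimes W\longrightarrow R_L,\qquad
f\otimes g\otimes w\longmapsto f(X_n)g(Y_n)w,
\]
is an isomorphism of bigraded $S_n$-modules.
\end{theorem}

\begin{proof}
Put $C=C_\la\otimes C_\theta$. By Lemma~\ref{L:slide}(2) the map is well defined
and $C$-linear. Write $L=\{(\alpha(i),\beta(j)):(i,j)\in\mu\}$ as in
Lemma~\ref{L:nested}. Left-justifying the rows of $L$ only rearranges its
columns. Hence, by Lemma~\ref{L:slide}(1), the socle generator
$\zeta=e_1^{|\la|}\otimes e_1^{|\theta|}$ of $C$ sends $\Delta_L$ to a nonzero
multiple of $\Delta_\mu$. Every nonzero submodule of $C\otimes W$ contains some
$\zeta\otimes w$ with $w\ne0$, and $w(\partial)\Delta_\mu\ne0$. So the map is
injective. Since $\dim W=n!$, it remains to prove $\dim R_L\le n!\dim C$.

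We build a chain for $\mu$ over $C_\la$. Let $A$ be the gapped row and $d$ its
size. No other row has size $d$, since by nestedness it would equal $A$. Set
\[
f_d=\sum_{k=0}^d(-1)^ke_kx^{d-k},\qquad f_{d'}=x^{d'}\quad(d'\ne d).
\]
(If no row is gapped, use powers of $x$ throughout.) If $d'<d$, then
$\{0,\dots,d'-1\}\subset A$. Thus $\ell(\la)\le d-d'$, and $x^{d'}$ divides $f_d$
by \eqref{eq:vanish}. If $d'>d$, then $A\subset\{0,\dots,d'-1\}$, so
$\la_1\le d'-d$. In that case \eqref{eq:vanish} and the relations
$\sum_k(-1)^ke_kh_{m-k}=0$ for $m\ge1$ give
\[
f_d\cdot\sum_{k=0}^{d'-d}h_kx^{d'-d-k}=x^{d'} .
\]
So we do have a chain. The columns give a chain for $\mu'$ over $C_\theta$ in
the same way, and together the chains define $\Phi:\CXY\to C$.

The wedge of an ungapped row of size $d'$ is
$\pm\ep_{\alpha(0)}\wedge\dots\wedge\ep_{\alpha(d'-1)}$, which has values in
$\C$. For the one gapped row, \eqref{eq:schur} gives
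$\psi_\la\circ\omega_{f_d}=\pm\ep_{\alpha(0)}\wedge\dots\wedge\ep_{\alpha(d-1)}$.
By $(*)$, applying $\psi_\la\otimes1$ to $\Phi$ therefore amounts, up to sign, to
replacing each $F_i$ by $\ep_{\alpha(i)}$. Repeating the argument for columns
yields
\begin{equation}\label{eq:recover}
(\psi_\la\otimes\psi_\theta)\circ\Phi=\pm\varphi_L .
\end{equation}

Modulo the maximal ideal of $C$, both chains consist of powers of the variable,
and $\Phi$ becomes $\pm\varphi_\mu$. Let $w_1,\dots,w_{n!}$ be a basis of $W$. By
\eqref{eq:radical} for $\mu$, the determinant $\delta=\det(\Phi(w_aw_b))$ is a
unit of $C$. Suppose that $\Phi(pw_b)=0$ for all $b$. For any $p'$, the minor with
rows $w_1,\dots,w_{n!},p$ and columns $w_1,\dots,w_{n!},p'$ equals
$\delta\,\Phi(pp')$, so $\Phi(pp')=0$ by Lemma~\ref{L:rank}. Then $p\in\I_L$ by
\eqref{eq:recover} and \eqref{eq:radical}. Thus $\I_L$ contains the kernel of the
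linear map $p\mapsto(\Phi(pw_b))_b\in C^{n!}$, which gives the bound.
\end{proof}

\section{The components of $Y$-degree zero}

For the converse we use the Hall-Littlewood specialization
$H_\mu|_{q=0}=\sum_\nu\tilde K_{\nu\mu'}(t)s_\nu$ (see \cite{GH,Macdonald}). Here
$\tilde K_{\nu\mu'}=0$ unless $\nu\ge\mu'$ in dominance order, and
$\tilde K_{\mu'\mu'}=t^{c}$ with $c=\sum_j\binom{\mu_j}2$. Since
$\langle s_\nu,e_\rho\rangle$ is the Kostka number $K_{\nu'\rho}$, it follows that
\begin{equation}\label{eq:HL}
\langle H_\mu|_{q=0},e_\rho\rangle=0\ \text{ unless }\rho\le\mu,\qquad
\langle H_\mu|_{q=0},e_\mu\rangle=t^{c}.
\end{equation}
Recall also that $\langle\F(M),e_\rho\rangle$ is the Hilbert series of the
subspace of $M$ that alternates under a Young subgroup of type $\rho$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Theorem~\ref{T:free} shows that (2) implies (1), with the stated formula. Assume
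(1). The coefficient of $s_{(n)}$ in $H_\mu$ is $1$, so $\Xi$ is the Hilbert
series of $R_L^{S_n}$. In particular $\Xi$ is a polynomial in which the
coefficient of $t^1q^0$ is at most $1$.

Let $\rho$ and $\kappa$ record the row and column sizes of $L$. Justifying first
the rows and then the columns shows, by Lemma~\ref{L:slide}(1), that
$\Delta_\rho\in M_L$. By \eqref{eq:laplace}, some nonzero derivative of
$\Delta_\rho$ has $Y$-degree zero and alternates under a Young subgroup of type
$\rho$. So $\rho\le\mu$ by \eqref{eq:HL}. The columns of $\rho$ give
$\rho'\le\mu'$ in the same way, and hence $\rho=\mu$. By symmetry $\kappa=\mu'$.
Lemma~\ref{L:nested} shows that $L$ is nested.

Fix blocks $J_j$ as in \eqref{eq:laplace}, so that
$\prod_j\Delta_{A_j}(X_{J_j})\in M_L$. Let row $j_0$ be gapped. Apply to each
block the operator $e_1^{|\la(A_j)|}$, lowering the exponent by one when $j=j_0$.
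By Lemma~\ref{L:onerow},
\[
e_1(X_{J_{j_0}})\prod_jV(X_{J_j})\in M_L .
\]
As $j_0$ runs over the gapped rows, these polynomials are linearly independent.
They have bidegree $(c+1,0)$ and alternate under one Young subgroup of type
$\mu$. By \eqref{eq:HL}, the dimension of the space of all such elements of $M_L$
is the coefficient of $t^1q^0$ in $\Xi$. So at most one row is gapped. By
symmetry, at most one column is.
\end{proof}

\section{The rings $\cS$ and $\tS$}

Let $L$ be as in \eqref{eq:cross}. In this section $J$ runs over the $r$-element
subsets of $\{1,\dots,n\}$, and $J^c$ is its complement. We have
\begin{equation}\label{eq:laplace2}
\Delta_L=\sum_J\pm\Delta_A(X_J)\Delta_B(Y_{J^c}).
\end{equation}
Put $\tS=\prod_J\C[X_J,Y_{J^c}]$. Map $\CXY$ to each factor by setting the absent
variables to zero, and let $\cS\subset\tS$ be the image. For
$w\in\mathbb{Z}^n$ write
\[
z^w=\prod_{w_k>0}x_k^{w_k}\prod_{w_k<0}y_k^{-w_k},
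\]
and let $w_{(1)}\le\dots\le w_{(n)}$ be the sorted entries. The monomials $z^w$
with $w_{(s)}\le0\le w_{(s+1)}$ form a basis of $\cS$.

Now let $K=\C[e_1(X_n),\dots,e_r(X_n),e_1(Y_n),\dots,e_s(Y_n)]$, with homogeneous
maximal ideal $K_+$, and let $\fm=(e_r(X_n),e_s(Y_n))\subset K$. Each factor of
$\tS$ is a free $K$-module of rank $r!\,s!$, so $\tS$ is free of rank $n!$.

A monomial of the factor $J$ that is divisible by $\prod_{k\in J}x_k$ or by
$\prod_{k\notin J}y_k$ vanishes in all other factors. Hence $\fm\tS\subset\cS$.
The quotient $\bS=\cS/\fm\tS$ has as a basis the $z^w$ with
$w_{(s)}=w_{(s+1)}=0$. Equivalently, $\bS$ is the quotient of $\CXY$ by the
$x_ky_k$, the products of $r$ distinct $x$'s and the products of $s$ distinct
$y$'s.

\begin{lemma}\label{L:count}
With $(t)_j=(1-t)\cdots(1-t^j)$, we have
\[
\F(\bS)=\frac{\Psi_0}{(t)_{r-1}(q)_{s-1}},\qquad
\F(\cS)=\frac{\Psi_0+(t^r+q^s-t^rq^s)\Psi_1}{(t)_r(q)_s}.
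\]
\end{lemma}

\begin{proof}
Both are permutation modules. By Young's rule and standardization, each series
is a weighted sum of $s_{\sh(T)}$ over standard tableaux $T$ and permitted sorted
sequences that increase strictly at the descents of $T$. Put
$g_i=w_{(i+1)}-w_{(i)}$. The weight of a sequence is
\[
q^{s|w_{(s)}|}\,t^{rw_{(s+1)}}\prod_{i<s}q^{ig_i}\prod_{i>s}t^{(n-i)g_i}.
\]
Summing over the $g_i$ with $i\ne s$ gives $\wt(T)/((t)_{r-1}(q)_{s-1})$. For
$\bS$ the pair $(w_{(s)},w_{(s+1)})$ is $(0,0)$, which requires $s\notin\Des(T)$.
For $\cS$ it is any pair with $w_{(s)}\le0\le w_{(s+1)}$, except that $(0,0)$ is
excluded when $s\in\Des(T)$.
\end{proof}

\begin{lemma}\label{L:split}
There are bigraded $S_n$-submodules $W_0\subset\cS$ and $W_1\subset\tS$, each of
dimension $n!/2$, such that $\F(W_i)=\Psi_i$ and
\[
\tS=K\otimes(W_0\oplus W_1),\qquad \cS=(K\otimes W_0)\oplus(\fm\otimes W_1).
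\]
\end{lemma}

\begin{proof}
We first show that $\dim\bS/K_+\bS\le n!/2$, using the straightening into descent
monomials (cf.\ \cite{GS,ARR,ACW}). Let $z^w$ be a basis element of $\bS$. Let
$\sigma\in S_n$ sort $w$, so that $w_{\sigma(i)}=w_{(i)}$, with ties broken by
increasing index. Put $\chi_i=1$ if $\sigma(i)>\sigma(i+1)$ and $\chi_i=0$
otherwise. Then $g_i\ge\chi_i$ for all $i$, and $g_s=\chi_s=0$.

Suppose $g_i>\chi_i$ for some $i>s$. Subtract $1$ from the entries in positions
$\sigma(i+1),\dots,\sigma(n)$ to get $w'$, which has the same sorting
permutation. Each term of $e_{n-i}(X_n)z^{w'}$ that survives in $\bS$ adds $1$ to
$n-i$ entries of $w'$. Order exponent vectors lexicographically by
$(\sum_kw_k^2,\sum_kkw_k)$. The unique largest term raises the largest entries,
with ties going to the largest indices, so it is $z^w$. Thus $z^w$ is congruent
modulo $K_+\bS$ to a combination of smaller monomials of the same bidegree.

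If $g_i>\chi_i$ for some $i<s$, add $1$ in positions $\sigma(1),\dots,\sigma(i)$
and multiply by $e_i(Y_n)$. The largest term now lowers the smallest entries, with
ties going to the smallest indices, and is again $z^w$. By induction,
$\bS/K_+\bS$ is spanned by the $z^w$ with $g_i=\chi_i$ for all $i$. There is one
for each $\sigma$ with $\sigma(s)<\sigma(s+1)$, so there are $n!/2$.

Next we show that the image of $\cS$ in $\tS/K_+\tS$ has dimension at least
$n!/2$. The annihilator of a Vandermonde determinant is generated by the
elementary symmetric polynomials in its variables. So the image is dual to
\[
N=\sum_J\D[V(X_J)V(Y_{J^c})].
\]
Let $\nu=(r,1^s)$. Laplace expansion shows that
$\prod_{k\notin J}\partial_{y_k}$ sends $\Delta_\nu$ to a nonzero multiple of
$V(X_J)V(Y_{J^c})$. Hence $\dim N=\dim\mathfrak b$, where
$\mathfrak b\subset R_\nu$ is the ideal generated by the products of $s$ distinct
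$y$'s. The ideal $\I_\nu$ contains $K_+$, the $x_ky_k$ and the products of $r$
distinct $x$'s. Therefore $R_\nu/\mathfrak b$ is a quotient of $\bS/K_+\bS$. As
$\dim R_\nu=n!$, we get $\dim N\ge n!/2$.

It follows that $\bS/K_+\bS\to\tS/K_+\tS$ is injective, with image of dimension
$n!/2$. Lift $\bS/K_+\bS$ to a bigraded submodule $W_0\subset\cS$, and lift a
bigraded $S_n$-stable complement of its image to $W_1\subset\tS$. Since $\tS$ is
free, $\tS=K\otimes(W_0\oplus W_1)$. The graded Nakayama lemma gives
$\cS=KW_0+\fm\tS$, which is the second decomposition. In particular
$\bS\cong(K/\fm)\otimes W_0$. Comparing with Lemma~\ref{L:count} gives first
$\F(W_0)=\Psi_0$ and then $\F(W_1)=\Psi_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hook}]
Since $\ell(\la)=r$ and $\ell(\theta)=s$, the ring $C=C_\la\otimes C_\theta$ is a
quotient of $K$. Define a functional $\tilde\varphi$ on $\tS$ by pairing the
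factor $J$ with the term $J$ of \eqref{eq:laplace2}. It pulls back to $\varphi_L$
on $\CXY$. Apply Theorem~\ref{T:free} to a single row and a single column. It
shows that the quotient of $\tS$ by the radical of the form $\tilde\varphi(pp')$
is
\[
E=C\otimes_K\tS=C\otimes(W_0\oplus W_1).
\]
The image of $\CXY$ in $E$ is $U=(C\otimes W_0)\oplus(\fm C\otimes W_1)$. By
\eqref{eq:radical}, $R_L=U/(U\cap U^\perp)$.

Let $\fa_\la\subset C_\la$ be the annihilator of $e_r$, let
$\fa_\theta\subset C_\theta$ be that of $e_s$, and put
$\fa=\fa_\la\otimes\fa_\theta$. We claim that $U^\perp=\fa\otimes W_0$. The
operator $e_r^\perp$ kills $s_\rho$ if $\ell(\rho)<r$, and deletes the first
column if $\ell(\rho)=r$. So if $f\in\fa_\la$, then $f^\perp s_\la$ involves only
partitions with fewer than $r$ parts. By Lemma~\ref{L:onerow},
$f(\partial)\Delta_A$ is then a combination of determinants $\Delta_{A'}$ with
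$0\in A'$. The same holds for $g\in\fa_\theta$ and $B$. By \eqref{eq:laplace2},
$f(\partial_X)g(\partial_Y)\Delta_L$ is a combination of determinants with two
rows of ones, so it vanishes. Since $W_0\subset\cS$, this gives
$\fa\otimes W_0\subseteq U^\perp$.

The kernel and cokernel of $e_r$ on $C_\la$ have equal dimension, and likewise
for $e_s$ on $C_\theta$. So $\dim\fa=\dim C/\fm C$, and
\[
\dim U^\perp=\dim E/U=\tfrac{n!}2\dim C/\fm C=\dim(\fa\otimes W_0).
\]
This proves the claim. Consequently
\[
R_L\cong\bigl((C/\fa)\otimes W_0\bigr)\oplus(\fm C\otimes W_1).
\]
Finally, $e_r^\perp s_\la=s_{\bar\la}$ gives $C_\la/\fa_\la=C_{\bar\la}$, so
$e_rC_\la$ has Hilbert series $t^r\Xi_{\bar\la}(t)$. The same applies to
$\theta$. Thus $\fa$ and $C/\fm C$ have the respective Hilbert series
\[
(\Xi_\la(t)-\Xi_{\bar\la}(t))(\Xi_\theta(q)-\Xi_{\bar\theta}(q)),\qquad
(\Xi_\la(t)-t^r\Xi_{\bar\la}(t))(\Xi_\theta(q)-q^s\Xi_{\bar\theta}(q)).
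\]
Subtracting each from $\Xi_\la(t)\Xi_\theta(q)$ gives the two coefficients.
\end{proof}

\section{Cells off the axes}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(1)]
Put $m=n-1$ and $A=\{0,\dots,m-2,m\}$, so that $\la(A)=(1)$. Then
$\Delta_L=\sum_k\pm y_k^{(b)}P_k$, where
$P_k=x_k^{(a)}\Delta_A(X_n\setminus\{x_k\})$. Let $Q_n$ be the quotient of
$\C[X_n]$ by the annihilator of $P_n$. By Theorem~\ref{T:free} for a single row,
$Q_n$ is, as a module, the tensor product of
\[
D=C_{(1)}\otimes\C[x_n]/(x_n^{a+1})
\]
with the coinvariant algebra of $S_m$. For $0<j<b$, the part of $M_L$ of
$Y$-degree $j$ is $\bigoplus_ky_k^j\D[P_k]$. It is induced from
$\D[P_n]\cong Q_n$, so it is a multiple of the regular representation. Let $Q$ be
the part of $R_L$ of $Y$-degree zero, which is the quotient of $\C[X_n]$ by the
common annihilator of the $P_k$. By \eqref{eq:flip}, it suffices to show that
$Q'=Q\oplus(Q\otimes\sgn)$ is not a multiple of the regular representation.

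Since $\deg P_k=\binom m2+1+a<\binom n2$, the sign representation does not occur
in $Q$. So the trivial representation occurs $d=\dim Q^{S_n}$ times in $Q'$. A
symmetric operator that kills $P_n$ kills every $P_k$, so $Q^{S_n}$ embeds in
$Q_n^{S_m}=D$. The degree-one part of $D$ has dimension two, and hence
$d<\dim D$.

The surjection $Q\to Q_n$ shows that the $S_m$-alternants of $Q$ have dimension at
least $\dim D$. Moreover, $1,x_1,\dots,x_1^{m-1}$ are independent in the
coinvariant algebra, so they are $D$-independent in $Q_n$. Therefore
$\sum_{i<m}Q^{S_n}x_1^i$ has dimension $md$. This space is fixed by the stabilizer
of $1$, which is conjugate to $S_m$. It follows that
\[
\dim (Q')^{S_m}\ge md+\dim D>nd .
\]
For $d$ copies of the regular representation this dimension would be $nd$.
\end{proof}

Part (2) requires a few small computations. In them we name the cell $(i,j)$ by
the monomial $x^iy^j$. A diagram is regular exactly when every nonidentity
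permutation has trace zero on $M_L$. For odd permutations this always holds, by
\eqref{eq:flip}.

\begin{lemma}\label{L:three}
The diagrams $\{1,x^2,xy\}$, $\{x,x^2,xy\}$ and $\{x^2,y,xy\}$ are regular. The
diagram $\{x,y,x^2y\}$ is not.
\end{lemma}

\begin{proof}
Up to sign, $\Delta_L$ is $\sum_kP_ky_k$ for the first two diagrams and
$P_1y_2y_3+P_2y_3y_1+P_3y_1y_2$ for the other two. Here $P_2$ and $P_3$ are the
cyclic shifts of the polynomial $P_1$ given below. The part of $M_L$ of
$Y$-degree zero is $N=\sum_k\D[P_k]$. In each case it contains all polynomials in
$X_3$ of degree at most one. Its other components are as follows, with $i,j,k$
distinct.
\begin{enumerate}
\item[(i)] For $\{1,x^2,xy\}$ and $\{x,y,x^2y\}$, we have
$P_1=x_1(x_2^{(2)}-x_3^{(2)})$. The $x_ix_j$ and $x_i^2-x_j^2$ span $N_2$, and the
$P_k$ form a basis of $N_3$.
\item[(ii)] For $\{x^2,y,xy\}$, we have $P_1=x_1^{(2)}(x_2-x_3)$. The $x_i^2$ and
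$x_i(x_j-x_k)$ span $N_2$, and the $P_k$ form a basis of $N_3$.
\item[(iii)] For $\{x,x^2,xy\}$, we have $P_1=x_1(x_2^{(2)}x_3-x_2x_3^{(2)})$. Here
$N_2$ contains all quadrics, and the six polynomials $x_ix_j^{(2)}-x_1x_2x_3$ form
a basis of $N_3$. The $P_k$ span $N_4$, with the single relation $\sum_kP_k=0$.
\end{enumerate}
The traces of a $3$-cycle on $N_0,N_1,\dots$ are $1,0,-1,0$ in (i) and (ii), and
$1,0,0,0,-1$ in (iii). They sum to zero, so the first two diagrams are regular by
\eqref{eq:flip}.

For the other two, $\Delta_L$ has bidegree $(3,2)$. By \eqref{eq:flip} it remains
to find $\I_L$ in bidegrees $(0,1)$ and $(1,1)$. A polynomial $\sum_kl_k(X_3)y_k$
lies in $\I_L$ exactly when
\[
l_j(\partial)P_k+l_k(\partial)P_j=0\qquad(j\ne k).
\]
There is no nonzero solution in constants, as the $P_k$ are independent. Let the
$l_k$ be linear forms.

In case (ii), the spans of the first derivatives of $P_j$ and $P_k$ meet only in
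zero. So $l_1$ kills $P_2$ and $P_3$, and is a multiple of both $x_1+x_3$ and
$x_1+x_2$. Hence $l_1=0$, and likewise $l_2=l_3=0$. A $3$-cycle fixes no monomial
of bidegree $(0,1)$ or $(1,1)$, so $\{x^2,y,xy\}$ is regular.

In case (i), the only relation among the first derivatives of $P_j$ and $P_k$ is
$\partial_{x_j}P_k+\partial_{x_k}P_j=0$. The solutions are thus the multiples of
$\sum_kx_ky_k$. So for $\{x,y,x^2y\}$ we get $\dim R_L=2(12+3+8)=46$, which is not
divisible by $3!$.
\end{proof}

\begin{lemma}\label{L:four}
The diagram $\{1,x^2,y,xy\}$ is regular. The diagram $\{1,x^2,xy,y^2\}$ is not.
\end{lemma}

\begin{proof}
For the first diagram, $\Delta_L$ has bidegree $(3,2)$. Let $i,j,k,l$ be distinct.
The six polynomials $(x_i^2-x_j^2)(x_k-x_l)$, taken up to sign, span
$(M_L)_{3,0}$. This space is a quotient of a module with characteristic
$e_2^2=s_{22}+s_{211}+s_{1111}$, and its degree is too low for an alternant. Each
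monomial $x_i^2x_k$ occurs in exactly two of the six, so a relation among them is
determined by one coefficient. The characteristic is therefore
$s_{22}+s_{211}$.

Differentiating shows that the $x_i^2-x_j^2$ and $x_i(x_k-x_l)$ span
$(M_L)_{2,0}$, which gives $2s_{31}+s_{22}$. Up to sign, the nonzero derivatives
of bidegree $(1,1)$ are
\[
x_i(y_j-y_k),\qquad x_i(y_j-y_k)-x_jy_j+x_ky_k,\qquad x_iy_j-x_jy_i .
\]
Their span is that of the differences of two monomials $x_iy_i$ and the
differences of two monomials $x_iy_j$. This gives $3s_{31}+s_{22}+s_{211}$. All
polynomials of degree at most one lie in $M_L$, and they give $3s_4+2s_{31}$. The
total so far is $3s_4+7s_{31}+3s_{22}+2s_{211}$. By \eqref{eq:flip} the remaining
bidegrees contribute its conjugate, and the sum is $3e_1^4$.

For the second diagram, $\Delta_L$ has degree $6$ and is even in each pair
$z_k=(x_k,y_k)$. So $M_L$ is graded by the set of pairs in which a polynomial is
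odd. The permutation $\tau=(12)(34)$ fixes no set of odd size, so its trace
vanishes in odd degrees. By \eqref{eq:flip}, its trace on $M_L$ is
$2(1+\tau_2)$, where $\tau_2$ is its trace in degree two.

The elements of degree two that are even in every pair come from differentiating
twice in each of two pairs. They are spanned by the $f(z_k)-f(z_l)$ with $f$ a
quadratic form, and $\tau$ has trace $-3$ on them. Next apply
$\partial_{x_1}\partial_{y_2}$ together with one of $\partial_{y_3}^2$,
$\partial_{x_3}\partial_{y_3}$, $\partial_{x_3}^2$. This yields $\pm x_1x_2$,
$\pm x_1y_2$ and $\pm y_1y_2$. So $M_L$ contains all $24$ products of two
variables from different pairs, and $\tau$ fixes four of them. Hence $\tau_2=1$,
and $\tau$ has trace $4$ on $M_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(2)]
Suppose that $\mu$ is not a hook and $|\mu|\ge6$. Growing $\mu$ from $(2,2)$ one
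cell at a time shows that $\mu$ or $\mu'$ contains $(4,2)$, $(3,3)$ or $(3,2,1)$.
These contain, respectively,
\[
\{1,x,x^3,xy\},\qquad\{x,y,x^2y\},\qquad\{1,x^2,xy,y^2\}.
\]
None of these is regular, by part (1) and Lemmas~\ref{L:three} and~\ref{L:four}.

For the converse, Corollary~\ref{C:hook} and transposition leave only the subsets
of $(3,2)=\{1,x,x^2,y,xy\}$ that contain $xy$. Those with at most two cells are
regular by \eqref{eq:flip}. Theorem~\ref{T:main} covers $(3,2)$, $(2,2)$ and
\[
\{1,x,xy\},\quad\{1,y,xy\},\quad\{x,y,xy\},\quad\{1,x,x^2,xy\}.
\]
Lemmas~\ref{L:three} and~\ref{L:four} cover four more. The last is $(3,2)$ with
the origin removed. By \cite[Proposition I.5]{BBGHT}, removing the origin from a
partition $\nu\vdash n+1$ gives a module with the character of $M_\nu$ restricted
to $S_n$. This is a multiple of the regular character.
\end{proof}

\section{Some remarks and a question}

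\begin{note}
Theorem~\ref{T:free} yields bases. Choose partitions $\rho$ such that the
$s_{\la/\rho}$ form a basis for the span of the skew Schur functions of $\la$, and
choose partitions $\pi$ in the same way for $\theta$. Let $w$ run over
bihomogeneous representatives of any basis of $R_\mu$. By Nakayama's lemma, the
products $s_\rho(X_n)s_\pi(Y_n)w$ form a basis of $R_L$. When $\mu$ is a hook, one
may take for $w$ the bipermanents of \cite{ACW}.
\end{note}

\begin{note}
We have not classified the individual regular diagrams. Every diagram in
Theorem~\ref{T:main}(2) or Theorem~\ref{T:hook} has at most one gapped row and at
most one gapped column. Every nonregular diagram in Section 7 has two gapped rows.
Is a diagram with at most one gapped row and at most one gapped column always
regular, whether or not it is nested?
\end{note}

\begin{thebibliography}{99}
\small
\bibitem{ARR} R.~M. Adin, J.~B. Remmel and Y.~Roichman, The combinatorics of the
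Garsia-Haiman modules for hook shapes, \emph{Electron. J. Combin.} 15 (2008), R38.

\bibitem{ACW} E.~E. Allen, M.~E. Cox and G.~S. Warrington, Bitableaux bases for
Garsia-Haiman modules of hollow type, arXiv:math/0610095.

\bibitem{Armon} S.~Armon, A proof of the $n!/2$ conjecture for hook shapes,
arXiv:2203.15146.

\bibitem{Aval} J.-C. Aval, On certain spaces of lattice diagram polynomials,
arXiv:0711.0900.

\bibitem{Bergeron} F.~Bergeron, \emph{Algebraic Combinatorics and Coinvariant
Spaces}, A K Peters, 2009.

\bibitem{BBGHT} F.~Bergeron, N.~Bergeron, A.~M. Garsia, M.~Haiman and G.~Tesler,
Lattice diagram polynomials and extended Pieri rules, \emph{Adv. Math.} 142
(1999), 244--334.

\bibitem{BGT} F.~Bergeron, A.~M. Garsia and G.~Tesler, Multiple left regular
representations generated by alternants, \emph{J. Combin. Theory Ser. A} 91
(2000), 49--83.

\bibitem{GH} A.~M. Garsia and M.~Haiman, Some natural bigraded $S_n$-modules and
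$q,t$-Kostka coefficients, \emph{Electron. J. Combin.} 3(2) (1996), R24.

\bibitem{GS} A.~M. Garsia and D.~Stanton, Group actions on Stanley-Reisner rings
and invariants of permutation groups, \emph{Adv. Math.} 51 (1984), 107--201.

\bibitem{GKSX} P.~L. Guo, M.~Kang, C.~Su and R.~Xiong, Macdonald intersections and
the $N!/k$ conjecture, arXiv:2611.09638.

\bibitem{Haiman} M.~Haiman, Hilbert schemes, polygraphs and the Macdonald
positivity conjecture, \emph{J. Amer. Math. Soc.} 14 (2001), 941--1006.

\bibitem{Macdonald} I.~G. Macdonald, \emph{Symmetric Functions and Hall
Polynomials}, second edition, Oxford University Press, 1995.
\end{thebibliography}

\end{document}
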